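\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}
\title{Fr\'echet cardinals and minimal ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg showed that under the Ultrapower Axiom, if a successor or strongly
inaccessible cardinal \(\delta\) carries a countably complete uniform
ultrafilter, then some \(\kappa\leq\delta\) is \(\delta\)-strongly compact.
We give a short proof that works directly from the statement of the axiom.
Beyond elementary facts about ultrapowers, it quotes only Kunen's
inconsistency theorem.
\end{abstract}

\section{Introduction}
A \emph{Fr\'echet cardinal} is an infinite cardinal \(\delta\) carrying a
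countably complete ultrafilter all of whose members have size \(\delta\).
Every regular cardinal above a strongly compact cardinal is Fr\'echet.
Goldberg \cite{Frechet} found that the Ultrapower Axiom (UA) allows one to
recover strong compactness from a single Fr\'echet cardinal. Our purpose is
to give a simpler proof of his theorem:

\begin{thm}[UA; Goldberg]\label{Intro}
Let \(\delta\) be a Fr\'echet cardinal that is either a successor cardinal or
strongly inaccessible. Then there is a \(\delta\)-strongly compact cardinal
\(\kappa\leq\delta\).
\end{thm}

As in \cite{Frechet}, one can take \(\kappa\) to be the completeness of the
Ketonen-least uniform ultrafilter on \(\delta\), and \(\delta\) may also be
a regular Fr\'echet limit of Fr\'echet cardinals; see Theorem~\ref{Main}.

The proof in \cite{Frechet} imports the theory of translation functions and
the theorem that mutually internal ultrafilters commute \cite{IR}. It goes on
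to study the least Fr\'echet cardinal above a given ordinal, using the
Kunen--Prikry theorem \cite{KP} and two nonisolation lemmas. The inaccessible
case also needs Silver's theorem on indecomposable ultrafilters. This
argument is reworked in \cite[Chapter 7]{Book} (see also \cite{SCI}), and we
know of no other.

We use none of these tools. Suppose that the ultrapower \(j:V\to M\) by the
least uniform ultrafilter on \(\delta\) is continuous at a regular cardinal
\(\eta\) between its critical point and \(\delta\). Let \(i\) be the
ultrapower by the least ultrafilter that has no member of size less than
\(\eta\). Continuity at \(\eta\) makes \(i\res M\) a candidate in the
minimization that defines \(j(i)\) in \(M\), and this forces
\(i\res M=j(i)\). Each of \(i\) and \(j\) then fixes the critical point of
the other, which Kunen's theorem rules out.

The plan of playing two least ultrafilters against each other, and of refuting
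their commutation by Kunen's theorem, is Goldberg's. The final passage to
strong compactness is Ketonen's \cite{Ketonen}. The savings come from two
places. First, Lemma~\ref{Comparison} yields both the internality and the
commutation that are needed, so that no analysis of isolated cardinals is
required. Second, Lemma~\ref{Large} supplies the ultrafilter defining \(i\)
in a few lines, in place of the theorems of Kunen--Prikry and Silver. The
older lemmas that we need are proved here and attributed where they occur.
In the last section we deduce Goldberg's theorem that under UA the least
strongly compact cardinal is supercompact.

\section{Minimal ultrafilters}
From now on, \emph{all ultrafilters are countably complete}. They may be
principal. We write \(j_W:V\to M_W\) for the ultrapower embedding associated
to \(W\) and \(a_W\) for \([\mathrm{id}]_W\). If \(W\) is nonprincipal,
\(\kappa_W\) is the critical point of \(j_W\). An embedding of an inner model
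\(P\) is \emph{internal} (to \(P\)) if it is an ultrapower embedding in the
sense of \(P\).

\begin{defn}
A \emph{comparison} of ultrapower embeddings \(j:V\to M\) and \(i:V\to N\) is
a pair of internal embeddings \(k:M\to P\) and \(l:N\to P\) with
\(k\circ j=l\circ i\). The \emph{Ultrapower Axiom} asserts that any two
ultrapower embeddings have a comparison.
\end{defn}

UA is a first-order statement, so it passes to ultrapowers. We use the
following standard facts freely.
\begin{itemize}
\item Ultrapowers are closed under \(\omega\)-sequences, and a composition of
internal embeddings is internal.
\item If \(\pi:P\to P'\) is elementary and \(h:P\to Q\) is internal, then
\(\pi(h):P'\to\pi(Q)\) is internal, \(\pi\res Q:Q\to\pi(Q)\) is elementary,
and \(\pi(h)\circ\pi=\pi\circ h\).
\item Suppose \(h:P\to Q\) is elementary and \(b\in h(Y)\) \emph{generates
\(Q\) over \(h\)}, meaning that every element of \(Q\) has the form
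\(h(f)(b)\) with \(f\in P\). Then \(h\) is the ultrapower of \(P\) by the
derived \(P\)-ultrafilter \(\{Z\in P: Z\subseteq Y,\ b\in h(Z)\}\). If this
belongs to \(P\), then \(h\) is internal.
\end{itemize}

\begin{defn}
Let \(h:P\to Q\) be elementary and let \(\gamma\) be an infinite cardinal of
\(P\). An ordinal \(a\) is \emph{\(\gamma\)-large for \(h\)} if
\(a\notin h(X)\) for all \(X\in P\) with \(|X|^P<\gamma\). An ultrafilter is
\emph{\(\gamma\)-large} if all of its members have size at least \(\gamma\).
\end{defn}

An ultrafilter derived from \(j:V\to M\) using \(a\) is \(\gamma\)-large
exactly when \(a\) is \(\gamma\)-large for \(j\). If \(a\) is
\(\gamma\)-large for \(h\) and \(e\) is elementary, then \(e(a)\) is
\(\gamma\)-large for \(e\circ h\).

If \(\delta\) is regular, the ordinals below \(j(\delta)\) that are
\(\delta\)-large for \(j:V\to M\) are those in the interval
\([\sup j[\delta],j(\delta))\). Hence a regular cardinal is Fr\'echet if and
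only if some ultrapower embedding is discontinuous at it.

\begin{defn}
A \(\gamma\)-large ultrafilter \(W\) on an ordinal is
\emph{\(\gamma\)-minimal} if for every internal embedding \(l\) of \(M_W\),
\(l(a_W)\) is the least ordinal that is \(\gamma\)-large for \(l\circ j_W\).
\end{defn}

The ultrafilters derived from the embeddings \(l\circ j_W\) using ordinals
below \(l(a_W)\) are the predecessors of \(W\) in the Ketonen order. So the
ultrafilter \(U_\delta\) of \cite{Frechet}, the Ketonen-least
\(\delta\)-large ultrafilter on \(\delta\), is \(\delta\)-minimal. The next
lemma is an instance of the wellfoundedness of that order \cite{Ketonen,KO}.

\begin{lma}\label{Existence}
If an ordinal \(\lambda\) carries a \(\gamma\)-large ultrafilter, then it
carries a \(\gamma\)-minimal one.
\end{lma}
\begin{proof}
There is no infinite sequence of internal embeddings \(h_n:M_n\to M_{n+1}\)
and ordinals \(a_n\) with \(M_0=V\) and \(a_{n+1}<h_n(a_n)\). Otherwise, take
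one with \(a_0\) least. By closure under \(\omega\)-sequences, \(M_1\)
contains the sequence of ultrafilters and ordinals used from stage \(1\) on.
Thus \(M_1\) has such a sequence beginning with \(a_1<h_0(a_0)\), contrary to
the elementarity of \(h_0\).

Let \(D\) be a \(\gamma\)-large ultrafilter on \(\lambda\), and start with
\((j,a)=(j_D,a_D)\). As long as possible, replace \((j,a)\) by a pair
\((h\circ j,b)\), where \(h\) is internal to the target model of \(j\) and
\(b<h(a)\) is \(\gamma\)-large for \(h\circ j\). By the first paragraph (with
\(a_0=\lambda\)), this process stops, say at \(j:V\to M\) and
\(a<j(\lambda)\).

Let \(W\) be the ultrafilter on \(\lambda\) derived from \(j\) using \(a\),
and let \(\pi:M_W\to M\) be the factor embedding. Suppose \(l\) is internal
to \(M_W\) and \(b<l(a_W)\) is \(\gamma\)-large for \(l\circ j_W\). Then
\(\pi(b)<\pi(l)(a)\), and \(\pi(b)\) is \(\gamma\)-large for
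\(\pi\circ l\circ j_W=\pi(l)\circ j\), so the process could have been
continued. Therefore \(W\) is \(\gamma\)-minimal.
\end{proof}

\section{Approximation and covering}
This section contains three known lemmas of ZFC. The first is from
\cite[Section 4]{Frechet}.

\begin{lma}\label{Approximation}
For any ultrafilter \(W\) and infinite ordinal \(\nu\), there are an
ultrafilter \(D\) on \(2^{|\nu|}\) and an elementary \(\pi:M_D\to M_W\) such
that \(\pi\circ j_D=j_W\) and \(\pi\) fixes every \(\alpha\leq\nu\).
\end{lma}
\begin{proof}
For \(\alpha\leq\nu\), choose a function \(f_\alpha\) into \(\nu+1\) with
\([f_\alpha]_W=\alpha\). Let \(g(x)=\langle f_\alpha(x):\alpha\leq\nu\rangle\).
The ultrafilter \(D\) derived from \(j_W\) using \([g]_W\) lies on a set of
size \(2^{|\nu|}\). The range of its factor embedding contains
\([g]_W(j_W(\alpha))=\alpha\) for every \(\alpha\leq\nu\).
\end{proof}

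The other two go back to Ketonen \cite{Ketonen}; we follow
\cite[Section 3]{SC}.

\begin{lma}\label{Cover}
Let \(j:V\to M\) be an ultrapower embedding and \(\eta\) a regular cardinal.
Suppose \(S\in M\) and \(|j^{-1}[S]|\geq\eta\). Then there is \(T\in M\) with
\(j[\eta]\subseteq T\subseteq j(\eta)\) and \(|T|^M\leq|S|^M\). If \(j\) is
continuous at \(\eta\), then \(|S|^M\geq j(\eta)\).
\end{lma}
\begin{proof}
Take a surjection \(f:j^{-1}[S]\to\eta\) and let
\(T=j(f)[S\cap\operatorname{dom}j(f)]\). If \(j\) is continuous at \(\eta\),
then \(T\) is cofinal in \(j(\eta)\), which is regular in \(M\).
\end{proof}

\begin{lma}\label{KetonenLemma}
Let \(U\) be a \(\delta\)-minimal ultrafilter on a regular cardinal
\(\delta\). Suppose \(\rho\leq\delta\) and every regular cardinal in
\([\rho,\delta)\) is Fr\'echet. Then there is \(T\in M_U\) with
\(j_U[\delta]\subseteq T\subseteq j_U(\delta)\) and \(|T|^{M_U}<j_U(\rho)\).
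In particular, \(j_U(\rho)>\delta\).
\end{lma}
\begin{proof}
Write \(j:V\to M\) for \(j_U\). Let \(d=\sup j[\delta]\) and
\(\theta=\operatorname{cf}^M(d)\), so \(\theta\leq d\leq a_U<j(\delta)\). If
\(\theta\) were Fr\'echet in \(M\), some internal embedding \(h\) of \(M\)
would be discontinuous at \(\theta\), and hence at \(d\). Then
\(\sup(h\circ j)[\delta]=\sup h[d]<h(a_U)\), contrary to minimality. So
\(\theta\) is not Fr\'echet in \(M\), and by elementarity \(\theta<j(\rho)\).

Let \(C\in M\) be closed unbounded in \(d\) with order type \(\theta\). The
set \(j[\delta]\) is \(\omega\)-closed and unbounded in \(d\), and \(d\) has
uncountable cofinality \(\delta\). So \(C\cap j[\delta]\) is unbounded in
\(d\), and \(|j^{-1}[C]|=\delta\). Now apply Lemma~\ref{Cover} to \(C\).
\end{proof}

\section{A comparison lemma}
Throughout this section, \(\gamma\) is a regular cardinal, \(W\) is a
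\(\gamma\)-minimal ultrafilter, \(i:V\to N\) is its ultrapower embedding, and
\(a=a_W\).

The following lemma takes the place of the arguments with translation
functions in \cite[Sections 5 and 6]{Frechet}, on which it is modeled. Its
proof uses minimality once in \(V\) and once in an ultrapower.

\begin{lma}[UA]\label{Comparison}
Let \(j:V\to M\) be an ultrapower embedding, and let \(k:M\to P\) and
\(l:N\to P\) be a comparison of \(j\) and \(i\). Suppose \(l(a)\) is
\(j(\gamma)\)-large for \(k\). Then there is an elementary \(e:j(N)\to P\)
such that
\[e\circ j(i)=k\qquad\text{and}\qquad e\circ(j\res N)=l.\]
\end{lma}
\begin{proof}
By UA in \(M\), there are internal embeddings \(u:j(N)\to Q\) and
\(v:P\to Q\) with \(u\circ j(i)=v\circ k\). Note that
\begin{equation}\label{Agree}
u\circ j\circ i=u\circ j(i)\circ j=v\circ k\circ j=v\circ l\circ i.
\end{equation}
The ordinal \(v(l(a))\) is \(j(\gamma)\)-large for \(v\circ k=u\circ j(i)\).
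Since \(j(W)\) is \(j(\gamma)\)-minimal in \(M\), we get
\(u(j(a))\leq v(l(a))\). On the other hand, \(u(j(a))\) is \(\gamma\)-large
for \(u\circ j\circ i=(v\circ l)\circ i\), and \(v\circ l\) is internal to
\(N\). Since \(W\) is \(\gamma\)-minimal, we get \(v(l(a))\leq u(j(a))\).

Thus \(u(j(a))=v(l(a))\). As \(a\) generates \(N\) over \(i\), this and
\eqref{Agree} give \(u\circ(j\res N)=v\circ l\). Every element of \(j(N)\)
has the form \(j(i)(x)(j(a))\) with \(x\in M\), and \(u\) sends this element
to \(v(k(x)(l(a)))\). So the range of \(u\) is contained in the range of
\(v\), and \(e=v^{-1}\circ u\) is as required.
\end{proof}

We apply the lemma twice. The first application gives a result of Goldberg
(\cite[Section 5]{Frechet} and \cite[Section 3]{SC}).

\begin{cor}[UA]\label{Internal}
If \(D\) is an ultrafilter on a set \(Y\) with \(|Y|<\gamma\), then
\(j_D\res N\) is internal to \(N\).
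\end{cor}
\begin{proof}
Write \(j:V\to M\) for \(j_D\), and let \((k,l)\) be any comparison of \(j\)
and \(i\). Suppose \(S\in M\) and \(|S|^M<j(\gamma)\). Then \(S=[F]_D\) for
some \(F\) whose values have size less than \(\gamma\). The set
\(X=\bigcup_{y\in Y}F(y)\) has size less than \(\gamma\) by regularity, and
\(k(S)\subseteq k(j(X))=l(i(X))\). Since \(a\notin i(X)\), we have
\(l(a)\notin k(S)\). So Lemma~\ref{Comparison} applies and gives \(e\) with
\(e\circ(j\res N)=l\).

The point \(c=j(i)(a_D)\in j(i(Y))\) generates \(j(N)\) over \(j\res N\).
Indeed, every element of \(j(N)\) has the form
\[j(i)\bigl(j(f)(a_D)\bigr)(j(a))=j(i(f))(c)(j(a))=j(g)(c),\]
where \(g\in N\) is the function \(y\mapsto i(f)(y)(a)\) on \(i(Y)\). The
\(N\)-ultrafilter derived from \(j\res N\) using \(c\) is also derived from
\(l\) using \(e(c)\). It therefore belongs to \(N\).
\end{proof}

In the second application, the embedding \(e\) turns out to be the identity.

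\begin{cor}[UA]\label{Commute}
Let \(U\) be a nonprincipal ultrafilter such that \(j_U\) is continuous at
\(\gamma\) and \(i\res M_U\) is internal to \(M_U\). Then
\(j_U(\kappa_W)=\kappa_W\) and \(i(\kappa_U)=\kappa_U\).
\end{cor}
\begin{proof}
Write \(j:V\to M\) for \(j_U\). The embeddings \(k=i\res M\) and \(l=i(j)\)
form a comparison of \(j\) and \(i\) with target model \(i(M)\). Suppose
\(S\in M\) and \(|S|^M<j(\gamma)\). By Lemma~\ref{Cover},
\(|j^{-1}[S]|<\gamma\), so
\[a\notin i(j^{-1}[S])=l^{-1}[k(S)].\]
Thus \(l(a)\) is \(j(\gamma)\)-large for \(k\). Let \(e:j(N)\to i(M)\) be
given by Lemma~\ref{Comparison}.

The range of \(e\) includes \(l[N]\). It also contains \(k(a_U)=i(a_U)\),
which by the elementarity of \(i\) generates \(i(M)\) over \(l\). So \(e\) is
surjective, and hence is the identity. This means that \(j(i)=i\res M\) and
\(i(j)=j\res N\). Taking critical points in these two equations proves the
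corollary.
\end{proof}

\section{The strong compactness of \(\kappa_U\)}
We now prove the precise form of Theorem~\ref{Intro}. By
Lemma~\ref{Existence}, every Fr\'echet cardinal \(\delta\) carries a
\(\delta\)-minimal ultrafilter, so it suffices to show the following.

\begin{thm}[UA]\label{Main}
Let \(\delta\) be a successor cardinal, a strongly inaccessible cardinal, or
a regular limit of Fr\'echet cardinals. Let \(U\) be a \(\delta\)-minimal
ultrafilter on \(\delta\). Then \(j_U\) is discontinuous at every regular
cardinal in \([\kappa_U,\delta]\), and \(\kappa_U\) is \(\delta\)-strongly
compact.
\end{thm}

We use the Kunen inconsistency theorem \cite{Kunen} in this form: if
\(j:V\to M\) is elementary and fixes an ordinal \(\nu\) above its critical
point, then \(j[\nu]\notin M\). It enters through the next lemma, whose proof
adapts an argument from \cite[Section 7]{Frechet}.

\begin{lma}[UA]\label{Move}
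Let \(\gamma\) be regular and let \(W\) be \(\gamma\)-minimal.
\begin{enumerate}
\item[(1)] If \(\nu>\kappa_W\) is an ordinal and \(2^{|\nu|}<\gamma\), then
there is an ultrafilter \(D\) on \(2^{|\nu|}\) with
\(\nu<j_D(\nu)\leq j_W(\nu)\).
\item[(2)] The embedding \(j_W\) fixes no strongly inaccessible cardinal in
\((\kappa_W,\gamma]\).
\end{enumerate}
\end{lma}
\begin{proof}
For (1), take \(D\) and \(\pi\) as in Lemma~\ref{Approximation}. Then
\(j_D(\nu)\leq\pi(j_D(\nu))=j_W(\nu)\). Suppose \(j_D(\nu)=\nu\). Since
\(\pi\) fixes all ordinals up to and including \(\nu\), the embeddings
\(j_D\) and \(j_W\) agree on \(\nu+1\). So \(j_W(\nu)=\nu\), and
\(j_W[\nu]=j_D[\nu]\) belongs to \(M_W\) by Corollary~\ref{Internal}. This
contradicts Kunen's theorem.

For (2), suppose \(j_W\) fixes such a cardinal \(\rho\). Then
\(\nu=\sup_{n<\omega}j_W^n(\kappa_W)\) is a fixed point of \(j_W\) with
\(\kappa_W<\nu<\rho\). As \(2^{|\nu|}<\rho\leq\gamma\), this contradicts (1).
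\end{proof}

The three alternative hypotheses on \(\delta\) are used only in the following
lemma.

\begin{lma}[UA]\label{Large}
Let \(\delta\) and \(U\) be as in Theorem~\ref{Main}. Suppose \(j_U\) is
continuous at a regular cardinal \(\eta\in[\kappa_U,\delta)\). Then some
cardinal \(\lambda<\delta\) carries an \(\eta\)-large ultrafilter.
\end{lma}
\begin{proof}
This is immediate if \(\delta\) is a limit of Fr\'echet cardinals.

Suppose \(\delta=\lambda^+\), and write \(j:V\to M\) for \(j_U\). Since
\(\sup j[\delta]<j(\delta)\), there is an injection
\(f:\sup j[\delta]\to j(\lambda)\) in \(M\). Define an ultrafilter \(D\) on
\(\lambda\) by
\[X\in D\iff\{\alpha<\delta: f(j(\alpha))\in j(X)\}\in U.\]
It is countably complete because \(U\) is and \(j\) preserves countable
intersections. Given \(X\in D\), let \(S=f^{-1}[j(X)]\). Then
\(j^{-1}[S]\in U\), so \(|j^{-1}[S]|=\delta\). By Lemma~\ref{Cover},
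\(j(\eta)\leq|S|^M\leq|j(X)|^M\). Hence \(|X|\geq\eta\).

Finally, suppose \(\delta\) is strongly inaccessible. Choose a strong limit
cardinal \(\nu\in(\eta,\delta)\) of cofinality \(\omega\). By
Lemma~\ref{Move}(1), there is an ultrafilter \(D\) on \(2^\nu<\delta\) with
\(j_D(\nu)>\nu\). If \(D\) had a member of size less than \(\eta\), we would
have \(|j_D(\alpha)|\leq|\alpha|^\eta<\nu\) for all \(\alpha<\nu\), and hence
\(j_D(\nu)=\sup j_D[\nu]=\nu\). So \(D\) is \(\eta\)-large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The embedding \(j_U\) is discontinuous at \(\delta\), so
\(\kappa_U\leq\delta\). Suppose it is continuous at a regular
\(\eta\in[\kappa_U,\delta)\). By Lemmas~\ref{Large} and~\ref{Existence},
there is an \(\eta\)-minimal ultrafilter \(W\) on some \(\lambda<\delta\).
Corollary~\ref{Internal}, applied to the \(\delta\)-minimal ultrafilter
\(U\), shows that \(j_W\res M_U\) is internal to \(M_U\).
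Corollary~\ref{Commute}, applied to the \(\eta\)-minimal ultrafilter \(W\),
now gives
\[j_U(\kappa_W)=\kappa_W\qquad\text{and}\qquad j_W(\kappa_U)=\kappa_U.\]
Both critical points are strongly inaccessible. Since
\(\kappa_W\leq\lambda<\delta\), Lemma~\ref{Move}(2) for \(U\) yields
\(\kappa_W\leq\kappa_U\). Since \(\kappa_U\leq\eta\), the same lemma for
\(W\) yields \(\kappa_U\leq\kappa_W\). Thus \(j_U\) fixes its own critical
point, which is absurd.

So \(j_U\) is discontinuous at every regular cardinal in
\([\kappa_U,\delta]\), and all of these cardinals are Fr\'echet. Let \(T\) be
given by Lemma~\ref{KetonenLemma} with \(\rho=\kappa_U\). The ultrafilter on
\(P_{\kappa_U}(\delta)\) derived from \(j_U\) using \(T\) is fine and
\(\kappa_U\)-complete. Therefore \(\kappa_U\) is \(\delta\)-strongly compact.
\end{proof}

\section{Closure under sequences}
The two results of this section are also Goldberg's \cite{SC,SCI}. In
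\cite{SC}, closure properties of \(M_U\) are obtained using independent
families. They can instead be read off from Corollary~\ref{Internal}, by
recovering a set from its image under an internal embedding, a device that
appears in \cite[Section 9]{Frechet}.

\begin{thm}[UA]\label{Closure}
For \(\delta\) and \(U\) as in Theorem~\ref{Main}, \(M_U\) is closed under
sequences of length less than \(\delta\).
\end{thm}
\begin{proof}
Write \(M=M_U\). If the theorem fails, take a sequence of ordinals
\(s\notin M\) of least length \(\eta<\delta\). By minimality \(\eta\) is a
regular cardinal, and \(\eta>\kappa_U\) because \(M\) is closed under
\(\kappa_U\)-sequences. By Theorem~\ref{Main}, there is an ultrafilter on
\(\eta\) whose embedding \(i\) is discontinuous at \(\eta\). By
Corollary~\ref{Internal}, \(i\res M\) is internal to \(M\).

All proper initial segments of \(s\) lie in \(M\), so
\(t=i(s)\res\sup i[\eta]\) lies in \(i(M)\subseteq M\). But \(s(\alpha)\) is
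the unique ordinal \(\beta\) with \(i(\beta)=t(i(\alpha))\). Hence
\(s\in M\), a contradiction.
\end{proof}

\begin{cor}[UA]
If \(\kappa\) is the least strongly compact cardinal, then \(\kappa\) is
supercompact.
\end{cor}
\begin{proof}
All regular cardinals from \(\kappa\) on are Fr\'echet. Let
\(\lambda\geq\kappa\) be a cardinal, and let \(U\) be a
\(\lambda^+\)-minimal ultrafilter on \(\lambda^+\). By
Lemma~\ref{KetonenLemma}, \(j_U(\kappa)>\lambda^+\), so
\(\kappa_U\leq\kappa\). By the same lemma and Theorem~\ref{Main},
\(j_U(\kappa_U)>\lambda^+\). Theorem~\ref{Closure} now shows that
\(\kappa_U\) is \(\lambda\)-supercompact. Some cardinal
\(\kappa'\leq\kappa\) arises as \(\kappa_U\) for arbitrarily large
\(\lambda\). It is supercompact, hence strongly compact, so
\(\kappa'=\kappa\).
\end{proof}

\end{document}
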